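\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float,algorithm,algpseudocode,hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\PT}{\mathcal{P}}
\newcommand{\Sx}{\mathcal{S}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Curvature-Free Convergence Rates for\\ Riemannian Proximal Gradient Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
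For convex problems in a Euclidean space, the error of the proximal gradient method after $k$ steps is $O(Lr^2/k)$, where $L$ is the smoothness constant and $r$ is the initial distance to a minimizer. Huang and Wei proved an $O(1/k)$ rate for their Riemannian proximal gradient method (RPG) under retraction convexity, compactness of a sublevel set, and a bound on the distortion of the manifold which enters the constant. We remove the last two hypotheses. With the exponential mapping and step size $1/(3L)$, RPG has the Euclidean rate, with an absolute constant, on every complete Riemannian manifold. Under geodesic convexity alone, we show that RPG can stall, that solving its subproblems globally restores the rate up to logarithmic factors, and that a variant based on parallel translation has a curvature-free $O(1/k)$ rate. In particular, Riemannian gradient descent with step size $1/L$ stays within distance $5r$ of the minimizer and has error at most $6Lr^2/(k+1)$, whatever the curvature. This answers a question of Mart\'inez-Rubio, Roux and Pokutta for smooth geodesically convex functions.
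\end{abstract}

\section{Introduction}

This paper is concerned with the composite problem
\begin{equation}\label{eq:prob}
\min_{x\in\M}F(x)=f(x)+g(x),
\end{equation}
where $\M$ is a complete Riemannian manifold, $f$ is $L$-smooth, and $g$ is locally Lipschitz continuous. Convex instances include Riemannian means and medians and robust covariance estimation. Given a minimizer $x_*$ and iterates $x_0,x_1,\dots$, we write
\[
r=\dist(x_0,x_*),\qquad \Delta_k=F(x_k)-F(x_*).
\]

If $\M$ is a Euclidean space and $f$ and $g$ are convex, the proximal gradient method with step size $1/\tL\le1/L$ satisfies $\Delta_k\le\tL r^2/(2k)$ \cite{BT}. The proof applies the law of cosines to the triangle $x_k,x_{k+1},x_*$. On a manifold this identity is usually replaced by a comparison inequality, and the curvature then enters the rate.

The effect is already visible for gradient descent, that is, for $g=0$. Bento, Ferreira and Melo \cite{BFM} obtain the Euclidean bound when the curvature is nonnegative. Curvature bounded below by $-K$ is treated by Zhang and Sra \cite{ZS} and by Ferreira, Louzeiro and Prudente \cite{FLP}, with constants that depend on $K$. Mart\'inez-Rubio and Pokutta \cite{MP} give a bound without $K$, but with the unknown quantity $\sup_k\dist(x_k,x_*)$ in place of $r$. The sharpest general results we know are those of Mart\'inez-Rubio, Roux and Pokutta \cite{MRP}. In terms of $\zeta_r=r\sqrt K\coth(r\sqrt K)$, they show that with step size $1/L$ the iterates stay within distance $O(\zeta_rr)$ of $x_*$ and $\Delta_k=O(\zeta_r^2Lr^2/k)$. A step size that depends on $K$ and $r$ gives $O(\zeta_rLr^2/k)$. They remove $\zeta_r$ in hyperbolic space. On Hadamard manifolds they remove it up to logarithms, using a method whose subproblems may be hard. They leave open whether an efficient method attains the Euclidean rate, with iterates in a ball of radius $O(r)$, in general. For fully implicit steps on Hadamard manifolds, no lower curvature bound is needed \cite{Bacak,SJSW}.

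For the composite problem, Chen et al.~\cite{CMSZ} introduce a proximal gradient method on the Stiefel manifold, and Huang and Wei \cite{HW} introduce RPG, which applies to any manifold with a retraction $R$. For retraction-convex $f$ and $g$, a compact sublevel set, and $\tL>L$, they prove \cite[Theorem~3.2]{HW}
\begin{equation}\label{eq:HW}
\Delta_k\le\frac1k\Big(\frac{\tL}{2}\|R_{x_0}^{-1}(x_*)\|^2+\frac{\tL\kappa_\Omega}{\tL-L}\Delta_0\Big).
\end{equation}
Here $\kappa_\Omega$ is an assumed bound on the defect in the law of cosines on a neighborhood of the sublevel set \cite[Assumption~3.4]{HW}. Bergmann et al.~\cite{BJJP} prove an $O(1/k)$ rate for a different, intrinsic method under geodesic convexity. Their constant depends on curvature bounds and on the diameter of the sublevel set. Accelerated $O(1/k^2)$ rates are obtained by Feng et al.~\cite{FJHYX} and, for $g=0$, by Zhou \cite{Zhou}, again under curvature bounds on a region containing the iterates. Such rates are of a different kind from those sought here, since negative curvature is known to obstruct acceleration \cite{CB}.

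Our contribution is a set of bounds that involve no curvature bound, injectivity radius or diameter, and that need no compact sublevel set. The retraction is the exponential mapping.
\begin{itemize}
\item If $f$ and $g$ are retraction-convex and $\tL\ge3L$, then RPG satisfies $\Delta_k\le11\tL r^2/(k+1)$ on every complete manifold. In nonpositive curvature, $\tL\ge L$ and geodesic convexity of $g$ suffice for a curvature-free $O(1/k)$ rate (Theorem~\ref{thm:rc}).
\item If $f$ and $g$ are only geodesically convex, then RPG has no curvature-free rate, because it accepts stationary points of its subproblem (Proposition~\ref{prop:stall}). With global minimizers, the rate is $O(\tL r^2k^{-1+6\sqrt{L/\tL}})$ (Theorem~\ref{thm:exact}).
\item If parallel translation is used in the optimality condition of the subproblem, then geodesic convexity and $\tL\ge L$ give $\Delta_k\le(2\tL r^2+8\Delta_0)/(k+1)$ on every complete manifold (Theorem~\ref{thm:pt}). For $g=0$ this method is gradient descent, which answers the question from \cite{MRP} recalled above (Corollary~\ref{cor:gd}).
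\end{itemize}
In the first and third cases we also show that the iterates converge and that $\Delta_k=o(1/k)$.

The analysis compares each step with the gradient flow of $F$, which satisfies an evolution variational inequality regardless of curvature \cite{AGS}. The idea of using this inequality to avoid curvature bounds is due to Muratori and Savar\'e \cite{MS}. They apply it to the proximal point scheme and obtain an error estimate that grows like $\sqrt k$ for a fixed step size. Our potential function is modeled on the classical one for the flow, whose discrete Euclidean form appears in \cite{TB}. The new point is that the squared error of a proximal gradient step is paid for by the decrease of the squared slope. The slope has weight $k^2$ in the potential, so step $k$ multiplies the potential by at most $1+O(1/k^2)$, and the product of these factors is bounded.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rpg} develops the comparison argument and applies it to RPG. The variant with parallel translation is analyzed in Section~\ref{sec:pt}, and Section~\ref{sec:con} lists some remaining questions. Two technical proofs are given in the appendices.

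\section{Notation and Preliminaries on Manifolds}\label{sec:prelim}

We refer to \cite{dC} for Riemannian geometry. The manifold $\M$ is connected, complete and finite dimensional. Hence closed balls are compact, and any two points are joined by a minimizing geodesic, which need not be unique. Geodesics are parametrized on $[0,1]$ unless stated otherwise. For $\eta\in\T_x\M$ and $\gamma(t)=\Exp_x(t\eta)$, let $\PT_\eta$ be the parallel translation along $\gamma$, and let $J_\eta=\mathrm D\Exp_x(\eta)$. Then $J_\eta\eta=\PT_\eta\eta=\gamma'(1)$. Adjoints are marked by $\sharp$, so that $\PT_\eta^\sharp=\PT_\eta^{-1}$. If the sectional curvature is nonpositive along $\gamma$, then all singular values of $J_\eta$ are at least one, by the Rauch comparison theorem. If $\xi$ is the initial velocity of any minimizing geodesic from $x$ to $z$, then the first variation formula gives
\begin{equation}\label{eq:fv}
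\tfrac12\dist(\Exp_x(\eta),z)^2\le\tfrac12\dist(x,z)^2-\ip{\xi}{\eta}+o(\|\eta\|).
\end{equation}

Our hypotheses are imposed on an open ball $\Omega=\mathbb B(x_*,\varrho)$ with $\varrho\in(0,\infty]$. Put
\[
\Omega_1=\mathbb B(x_*,\varrho/3),\qquad\Omega_2=\mathbb B(x_*,2\varrho/3),\qquad
\Sx_x=\{\eta\in\T_x\M:\|\eta\|<\varrho-\dist(x,x_*)\}.
\]
For $\varrho=\infty$ the three balls equal $\M$, and $\Sx_x=\T_x\M$. Finite radii are included to cover functions that are convex or smooth only locally, for instance on compact manifolds. Two elementary facts will be used without comment. If $x,z\in\Omega_1$, then $z=\Exp_x(\xi)$ for some $\xi\in\Sx_x$ with $\|\xi\|=\dist(x,z)$. If $x\in\Omega_1$ and $z\in\Omega_2$, then every minimizing geodesic between them lies in $\Omega$, because its points are within distance $\dist(x,x_*)+\dist(z,x_*)$ of $x_*$.

\begin{definition}
A function $h$ is geodesically convex in $\Omega$ if $h\circ\gamma$ is convex for every geodesic $\gamma$ contained in $\Omega$. It is retraction-convex in $\Omega$ if $h\circ\Exp_x$ is convex on $\Sx_x$ for every $x\in\Omega$. It is $L$-smooth in $\Omega$ if it is continuously differentiable there and
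\[
h(\Exp_x(\eta))\le h(x)+\ip{\grad h(x)}{\eta}+\tfrac L2\|\eta\|^2\qquad\text{for all }x\in\Omega,\ \eta\in\Sx_x.
\]
\end{definition}

The last two properties follow from \cite[Definitions~3.1 and~3.2]{HW} with $R=\Exp$ on $\Omega$. Retraction convexity implies geodesic convexity, since convexity in one variable is a local property.

For a locally Lipschitz function $h$, the Clarke subdifferential is denoted by $\partial h$, see \cite{Clarke,HP}. It is upper semicontinuous and locally bounded, and its values are nonempty, convex and compact. Moreover, $\partial F=\grad f+\partial g$ and $\partial(h\circ\Exp_x)(\eta)\subseteq J_\eta^\sharp\,\partial h(\Exp_x(\eta))$. If $h$ is geodesically convex in $\Omega$, then every geodesic $\gamma$ in $\Omega$ satisfies
\begin{equation}\label{eq:sub}
h(\gamma(1))\ge h(\gamma(0))+\ip{v}{\gamma'(0)}\qquad\text{for all }v\in\partial h(\gamma(0)).
\end{equation}
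Indeed, this holds for gradients at points of differentiability, and it passes to limits and convex combinations.

\section{The Riemannian Proximal Gradient Method}\label{sec:rpg}

Algorithm~\ref{alg:rpg} is the method of \cite{HW} with the exponential mapping. The requirement $\eta_k\in\Sx_{x_k}$ is void when $\varrho=\infty$. Otherwise it only excludes steps long enough to leave the region where $f$ and $g$ are controlled.

\begin{algorithm}[H]
\caption{Riemannian Proximal Gradient Method (RPG) \cite{HW}}\label{alg:rpg}
\begin{algorithmic}[1]
\Require $x_0\in\Omega$; a constant $\tL\ge L$;
\For{$k=0,1,\dots$}
\State Set $\ell_{x_k}(\eta)=\ip{\grad f(x_k)}{\eta}+\frac{\tL}2\|\eta\|^2+g(\Exp_{x_k}(\eta))$;
\State Choose $\eta_k\in\Sx_{x_k}$ with $0\in\partial\ell_{x_k}(\eta_k)$ and $\ell_{x_k}(\eta_k)\le\ell_{x_k}(0)$;
\State $x_{k+1}=\Exp_{x_k}(\eta_k)$;
\EndFor
\end{algorithmic}
\end{algorithm}

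The following two assumptions are in force for all the convergence results. The second one holds trivially when $\varrho=\infty$.

\begin{assumption}\label{as:cvx}
In $\Omega$, the functions $f$ and $g$ are geodesically convex, $f$ is $L$-smooth with $0<L\le\tL$, and $g$ is locally Lipschitz continuous. The point $x_*$ minimizes $F$ over $\Omega$.
\end{assumption}

\begin{assumption}\label{as:rad}
The radius satisfies $\varrho>3D$, where $D=(8r^2+32\Delta_0/\tL)^{1/2}$.
\end{assumption}

Dividing $f$ and $g$ by $\tL$ does not change the iterates. The theorems are stated for general $\tL$, but \emph{in their proofs and in the auxiliary results we take $\tL=1$}, so that $L\le1$.

\subsection{Descent and Comparison with the Gradient Flow}

For a step $\eta\in\Sx_x$ from a point $x$ we write
\[
y=\Exp_x(\eta),\qquad s=\|\eta\|\ge\dist(x,y),\qquad\delta=F(x)-F(y),
\]
and we write $s_k,\delta_k$ for the step from $x_k$. The linearization error
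\[
\varphi(\xi)=f(\Exp_x(\xi))-f(x)-\ip{\grad f(x)}{\xi}
\]
satisfies $0\le\varphi(\xi)\le\frac L2\|\xi\|^2$ on $\Sx_x$, and
\begin{equation}\label{eq:ell}
\ell_x(\xi)=F(\Exp_x(\xi))-f(x)-\varphi(\xi)+\tfrac12\|\xi\|^2.
\end{equation}
By the chain rule, a stationary point $\eta$ of $\ell_x$ satisfies
\begin{equation}\label{eq:opt}
\grad f(x)+\eta+\mathcal T^\sharp\zeta=0\qquad\text{for some }\zeta\in\partial g(y),
\end{equation}
with $\mathcal T=J_\eta$. Lemma~\ref{lem:descent} also allows $\mathcal T=\PT_\eta$, which is needed in Section~\ref{sec:pt}.

\begin{lemma}\label{lem:descent}
Let $x\in\Omega_1$ and $F(x)\le F(x_0)$.
\begin{enumerate}
\item[(i)] If $\eta\in\Sx_x$ satisfies \eqref{eq:opt} with $\mathcal T=J_\eta$ or $\mathcal T=\PT_\eta$, then
\begin{equation}\label{eq:descent}
\delta\ge s^2-\varphi(\eta)\ge(1-L/2)s^2\ge s^2/2.
\end{equation}
Consequently, $s\le D/4$ and $y\in\Omega_2$.
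\item[(ii)] The function $\ell_x$ attains its minimum on $\Sx_x$, and every minimizer $\eta$ satisfies
\begin{equation}\label{eq:min}
F(y)+\tfrac{1-L}2s^2\le F(z)+\tfrac12\dist(x,z)^2\qquad\text{for all }z\in\Omega_1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma(t)=\Exp_x(t\eta)$. Apply \eqref{eq:sub} to the reversed geodesic, and use the inner product of \eqref{eq:opt} with $\eta$. This gives
\begin{equation}\label{eq:gdec}
g(x)-g(y)\ge-\ip{\zeta}{\gamma'(1)}=\ip{\grad f(x)}{\eta}+s^2.
\end{equation}
Adding $f(x)-f(y)=-\ip{\grad f(x)}{\eta}-\varphi(\eta)$ yields \eqref{eq:descent}. Since $y\in\Omega$, we get $s^2\le2\delta\le2\Delta_0\le D^2/16$.

(ii) By \eqref{eq:ell}, $\ell_x(\xi)-\ell_x(0)\ge-\Delta_0$ on $\Sx_x$. The function $t\mapsto\ell_x(t\xi)-t^2\|\xi\|^2/2$ is convex, so
\[
\ell_x(\xi)-\ell_x(0)\ge2\big(\ell_x(\xi/2)-\ell_x(0)\big)+\|\xi\|^2/4\ge\|\xi\|^2/4-2\Delta_0.
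\]
The right side is positive for $\|\xi\|>D/2$, and the closed ball of radius $D/2$ lies in $\Sx_x$. Hence the minimum is attained. Finally, choose $\xi$ with $\Exp_x(\xi)=z$ and $\|\xi\|=\dist(x,z)$. Then \eqref{eq:min} follows from $\ell_x(\eta)\le\ell_x(\xi)$, the identity \eqref{eq:ell}, and the bounds on $\varphi$.
\end{proof}

In positive curvature $J_\eta$ can be singular, and then \eqref{eq:opt} does not bound any subgradient at $y$. We therefore measure the squared slope of $F$ in a relaxed way.

\begin{definition}\label{def:slope}
A number $Q$ is a slope bound at $x$ if $Q=G^2+4b$ for some $G,b\ge0$ such that
\[
F(z)\ge F(x)-G\dist(x,z)-b\qquad\text{for all }z\in\Omega_1.
\]
\end{definition}

By \eqref{eq:sub}, $\|v\|^2$ is a slope bound at $x$ whenever $x\in\Omega_2$ and $v\in\partial F(x)$. The next lemma is our substitute for the law of cosines. For $b=0$ it is a standard estimate for gradient flows \cite{AGS,MS}.

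\begin{lemma}\label{lem:flow}
Let $Q$ be a slope bound at $x\in\Omega_1$. Then there is a point $w$ such that
\begin{equation}\label{eq:flow}
\dist(w,z)^2\le\dist(x,z)^2+2\big(F(z)-F(x)\big)+Q\qquad\text{for all }z\in\Omega_2.
\end{equation}
\end{lemma}

\begin{proof}
A differential inclusion in $\mathbb R^n$ has local Lipschitz solutions if its right side is upper semicontinuous with nonempty convex compact values \cite[Chapter~2, Section~1]{AC}. Applying this in charts, let $u:[0,T)\to\Omega_1$ be a maximal solution of $u'\in-\partial F(u)$ with $u(0)=x$.

For almost every $t$, inequality \eqref{eq:sub} gives $F(u(t+h))-F(u(t))\ge-h\|u'(t)\|^2+o(h)$ for both signs of $h$. Hence $(F\circ u)'=-\|u'\|^2$ almost everywhere. Fix $z\in\Omega_2$, and let $\xi$ be the initial velocity of a minimizing geodesic from $u(t)$ to $z$. By \eqref{eq:fv} and \eqref{eq:sub},
\begin{equation}\label{eq:evi}
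\frac{d}{dt}\,\frac12\dist(u(t),z)^2\le\ip{-u'(t)}{\xi}\le F(z)-F(u(t))\qquad\text{for almost every }t.
\end{equation}
The choice $z=x_*$ shows that $u$ stays in a compact subset of $\Omega_1$. Its speed is therefore bounded, and $T=\infty$.

Let $E(t)=F(x)-F(u(t))=\int_0^t\|u'\|^2$. The Cauchy--Schwarz inequality gives $\dist(x,u(t))^2\le tE(t)$. By Definition~\ref{def:slope},
\[
E(t)\le G\sqrt{tE(t)}+b\le\tfrac12tG^2+\tfrac12E(t)+b.
\]
Thus $E(t)\le tG^2+2b$ and $2\int_0^1E\le Q$. Integrating \eqref{eq:evi} over $[0,1]$ proves \eqref{eq:flow} with $w=u(1)$.
\end{proof}

\subsection{A Potential Function}

All our rates are derived from the following property of the steps.

\begin{definition}\label{def:reg}
Let $\theta\in[0,1/2]$, and let a slope bound $Q_j$ at $x_j$ be given for $1\le j\le k+1$. Step $k$ is $\theta$-regular if $Q_{k+1}\le(1+\theta)\delta_k$ and, in case $k\ge1$,
\begin{equation}\label{eq:alt}
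s_k^2\le Q_k\qquad\text{or}\qquad s_k^2+Q_{k+1}\le(2+\theta)\delta_k.
\end{equation}
\end{definition}

For $k\ge1$, $t\ge2$ and a minimizer $z\in\Omega_1$ of $F$ over $\Omega$, define
\[
V_k(t,z)=A(t)Q_k+2t\Delta_k+\dist(x_k,z)^2,\qquad A(t)=\frac{t^2}{1+\theta t}\ge2.
\]
Lemma~\ref{lem:pot} is the main estimate of the paper.

\begin{lemma}\label{lem:pot}
Let $k\ge1$, $x_k\in\Omega_1$ and $x_{k+1}\in\Omega_2$. If step $k$ is $\theta$-regular, then
\[
V_{k+1}(t+1,z)\le\frac{A(t)+1}{A(t)-1}\,V_k(t,z).
\]
\end{lemma}

\begin{proof}
Let $w$ be given by Lemma~\ref{lem:flow} at $x_k$. Evaluating \eqref{eq:flow} at $z$ and at $x_{k+1}$, we obtain
\[
\dist(w,z)^2\le\rho^2:=\dist(x_k,z)^2-2\Delta_k+Q_k,\qquad
\dist(w,x_{k+1})^2\le e^2:=s_k^2-2\delta_k+Q_k,
\]
where $\rho,e\ge0$. We claim that
\begin{equation}\label{eq:err}
e^2\le2(Q_k-Q_{k+1}+\theta\delta_k).
\end{equation}
Under the first alternative in \eqref{eq:alt} we have $e^2\le2(Q_k-\delta_k)$, and $\delta_k\ge Q_{k+1}-\theta\delta_k$ gives the claim. Under the second we have $0\le e^2\le Q_k-Q_{k+1}+\theta\delta_k$, which also gives it.

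Write $A=A(t)$. By \eqref{eq:err} and $\Delta_k=\delta_k+\Delta_{k+1}$,
\begin{align*}
V_k(t,z)-\rho^2&=(A-1)Q_k+2(t+1)\Delta_k\\
&\ge\tfrac{A-1}2e^2+(A-1)Q_{k+1}+\big(2t+2-\theta(A-1)\big)\delta_k+2(t+1)\Delta_{k+1}\\
&\ge\tfrac{A-1}2e^2+\frac{A+2t+1}{1+\theta}\,Q_{k+1}+2(t+1)\Delta_{k+1}.
\end{align*}
The last line uses $\theta A\le t$ and $\delta_k\ge Q_{k+1}/(1+\theta)$. Since $t(2t+1)\ge(t+1)^2$ for $t\ge2$,
\[
A+2t+1=\frac{(t+1)^2+\theta t(2t+1)}{1+\theta t}\ge(1+\theta)A(t+1).
\]
It follows that
\begin{equation}\label{eq:pot}
V_k(t,z)\ge\rho^2+\tfrac{A-1}2e^2+A(t+1)Q_{k+1}+2(t+1)\Delta_{k+1}.
\end{equation}
On the other hand, the triangle and Cauchy--Schwarz inequalities give
\[
\dist(x_{k+1},z)^2\le(\rho+e)^2\le\frac{A+1}{A-1}\Big(\rho^2+\frac{A-1}2e^2\Big).
\]
The last two terms of \eqref{eq:pot} are nonnegative, so the lemma follows.
\end{proof}

For $\theta=0$ the factors in Lemma~\ref{lem:pot} have a finite product, and we obtain the following general convergence result.

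\begin{proposition}\label{prop:rate}
Suppose that, whenever $x_0,\dots,x_k\in\Omega_1$, step $k$ is defined, is of the form in Lemma~\ref{lem:descent}(i), and is $0$-regular. Then all iterates lie in $\Omega_1$, and for $k\ge1$,
\begin{equation}\label{eq:rate}
\max\big\{4(k+1)\Delta_k,\ (k+1)^2Q_k,\ \dist(x_k,x_*)^2\big\}\le4V_1(2,x_*)\le D^2.
\end{equation}
Moreover, $x_k$ converges to a minimizer, $k\Delta_k\to0$, and $k^2Q_k\to0$.
\end{proposition}

\begin{proof}
Let $z\in\Omega_1$ be a minimizer, let $0\le m<k$, and suppose that $x_0,\dots,x_{k-1}\in\Omega_1$. From $Q_{m+1}\le\delta_m$ and $s_m^2\le2\delta_m\le2\Delta_m$ we get
\[
V_{m+1}(2,z)\le4\Delta_m+\big(\dist(x_m,z)+s_m\big)^2\le2\dist(x_m,z)^2+8\Delta_m.
\]
We also have
\[
\prod_{t=2}^\infty\frac{t^2+1}{t^2-1}\le\Big(\prod_{t=2}^\infty\frac{t^2}{t^2-1}\Big)^2=4.
\]
Applying Lemma~\ref{lem:pot} to steps $m+1,\dots,k-1$ therefore yields
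\begin{equation}\label{eq:restart}
V_k(k-m+1,z)\le4V_{m+1}(2,z)\le8\dist(x_m,z)^2+32\Delta_m.
\end{equation}
For $m=0$ and $z=x_*$ this gives $\dist(x_k,x_*)\le D<\varrho/3$. Since $x_0\in\Omega_1$, induction shows that all iterates lie in $\Omega_1$, and \eqref{eq:restart} holds for all $m<k$.

Write $Q_k=G^2+4b$ as in Definition~\ref{def:slope}. Then
\[
2t\Delta_k\le2tG\dist(x_k,z)+2tb\le t^2Q_k+\dist(x_k,z)^2,
\]
so $V_k(t,z)\ge4t\Delta_k$. Together with \eqref{eq:restart}, this proves \eqref{eq:rate}.

By \eqref{eq:rate}, the sequence has an accumulation point $\bar x\in\Omega_1$, and $\bar x$ is a minimizer. Take $z=\bar x$ in \eqref{eq:restart}. For every $m$, the upper limits of $\dist(x_k,\bar x)^2$, $k\Delta_k$ and $k^2Q_k$ are at most $8\dist(x_m,\bar x)^2+32\Delta_m$. This quantity tends to zero along a subsequence of $m$.
\end{proof}

\subsection{Convergence Rate under Retraction Convexity}

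We now verify regularity under the convexity hypothesis of \cite{HW}.

\begin{lemma}\label{lem:rc}
Let $f$ be retraction-convex in $\Omega$. Let $x\in\Omega_1$ with $F(x)\le F(x_0)$, and let $\eta\in\Sx_x$ be a stationary point of $\ell_x$. Suppose that either (i) $g$ is retraction-convex in $\Omega$ and $L\le1/3$, or (ii) the sectional curvature is nonpositive in $\Omega$. Then there is a slope bound $Q\le s^2-2\varphi(\eta)$ at $y$.
\end{lemma}

\begin{proof}
The function $\varphi$ is convex on $\Sx_x$. Put
\[
p=\nabla\varphi(\eta)=J_\eta^\sharp\grad f(y)-\grad f(x),\qquad\beta=\ip p\eta-\varphi(\eta)\ge0.
\]
For all $\xi\in\Sx_x$ we have $\ip p\xi-\beta\le\varphi(\xi)\le\frac L2\|\xi\|^2$. Since $s\le D/4$, the set $\Sx_x$ contains all vectors of norm at most $2s$. The choice $\xi=2\eta$ gives $\beta\le2Ls^2$. If $p\ne0$, we may therefore take $\xi$ in the direction of $p$ with norm $\sqrt{2\beta/L}$, or with norm tending to zero if $\beta=0$. This gives the first of the two relations
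\begin{equation}\label{eq:p}
\|p\|^2\le2L\beta,\qquad G^2:=\|p-\eta\|^2=s^2-2\varphi(\eta)-2\beta+\|p\|^2,
\end{equation}
and the second follows from the definition of $\beta$.

(i) The function $F\circ\Exp_x$ is convex on $\Sx_x$. By \eqref{eq:ell} and stationarity, $p-\eta$ is one of its subgradients at $\eta$. Write $z\in\Omega_1$ as $\Exp_x(\xi)$ with $\|\xi\|=\dist(x,z)\le s+\dist(y,z)$. Then
\[
F(z)\ge F(y)+\ip{p-\eta}{\xi-\eta}\ge F(y)-G\dist(y,z)-b,\qquad b:=Gs-\ip{\eta-p}{\eta}\ge0.
\]
Moreover, $2b\le G^2+s^2-2\ip{\eta-p}{\eta}=\|p\|^2$. Hence \eqref{eq:p} yields
\[
Q:=G^2+4b\le s^2-2\varphi(\eta)-2(1-3L)\beta\le s^2-2\varphi(\eta).
\]

(ii) With $\zeta$ from \eqref{eq:opt}, the vector $v=\grad f(y)+\zeta\in\partial F(y)$ satisfies $J_\eta^\sharp v=p-\eta$. The singular values of $J_\eta$ are at least one, so $\|v\|\le G$. By \eqref{eq:p} and $L\le1$, we can take $Q=\|v\|^2$.
\end{proof}

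Theorem~\ref{thm:rc} replaces \eqref{eq:HW} by bounds in which $\kappa_\Omega$ does not appear.

\begin{theorem}\label{thm:rc}
Let Assumptions~\ref{as:cvx} and~\ref{as:rad} hold, let $f$ be retraction-convex in $\Omega$, and let $\{x_k\}$ be generated by Algorithm~\ref{alg:rpg}.
\begin{enumerate}
\item[(i)] If $g$ is retraction-convex in $\Omega$ and $\tL\ge3L$, then for all $k\ge1$,
\[
F(x_k)-F(x_*)\le\frac{11\tL r^2}{k+1},\qquad\dist(x_k,x_*)\le7r.
\]
\item[(ii)] If the sectional curvature is nonpositive in $\Omega$ and $\tL\ge L$, then for all $k\ge1$,
\[
F(x_k)-F(x_*)\le\frac{2\tL r^2+8\Delta_0}{k+1},\qquad\dist(x_k,x_*)\le D.
\]
\end{enumerate}
In both cases $x_k$ converges to a minimizer and $F(x_k)-F(x_*)=o(1/k)$.
\end{theorem}

\begin{proof}
As long as the iterates lie in $\Omega_1$, a step exists by Lemma~\ref{lem:descent}(ii). Let $Q_{k+1}$ be given by Lemma~\ref{lem:rc}. Then \eqref{eq:descent} implies $Q_{k+1}\le\delta_k$ and $s_k^2+Q_{k+1}\le2\delta_k$, so step $k$ is $0$-regular. Proposition~\ref{prop:rate} proves (ii) and the last assertion.

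In case (i), $\ell_{x_0}$ is convex on $\Sx_{x_0}$, so $\eta_0$ minimizes it. Inequality \eqref{eq:min} with $z=x_*$ gives $2\Delta_1+\frac23s_0^2\le r^2$. Since $Q_1\le s_0^2$,
\begin{equation}\label{eq:V1}
V_1(2,x_*)\le4s_0^2+4\Delta_1+(r+s_0)^2\le6r^2+\big(1+\sqrt{3/2}\big)^2r^2\le11r^2.
\end{equation}
Now (i) follows from \eqref{eq:rate}.
\end{proof}

\begin{remark}
Some restriction on the retraction is necessary. Take $\M=\mathbb R$ with a metric $\omega(x)\,dx^2$, where $\omega\ge1$, and let $R_x(\eta)=x+\eta$, $f(x)=x^2/2$, $g=0$ and $x_0=1$. Then $f$ is convex and $1$-smooth with respect to $R$, and RPG reads $x_{k+1}=x_k-x_k/(\tL\omega(x_k))$. Given $N$ and a large $W$, choose $\omega\le W$ with $\omega=W$ for $|x-1|\le N/W$ and $\omega=1$ for $|x-1|\ge2N/W$. As $W\to\infty$, we have $r\to1$ and $x_N\to1$. Hence no rate in terms of $\tL$, $r$ and $\Delta_0$ holds uniformly over manifolds and retractions.
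\end{remark}

\subsection{Convergence Rate under Geodesic Convexity}

Retraction convexity cannot simply be deleted from Theorem~\ref{thm:rc}(i). This is shown by the next proposition, whose proof is given in Appendix~\ref{app:stall}.

\begin{proposition}\label{prop:stall}
For every $\tL\ge2$ and every $N$, there are a complete surface $\M$ and smooth functions $f,g$ satisfying Assumption~\ref{as:cvx} with $\varrho=\infty$ and $L=2$, together with a run of Algorithm~\ref{alg:rpg} for which $r\le3/2$, $\Delta_0=5/4$ and $\Delta_N\ge1/4$.
\end{proposition}

The example exploits the freedom to choose any stationary point of the subproblem. If the subproblems are solved globally, most of the rate is recovered.

\begin{theorem}\label{thm:exact}
Let Assumption~\ref{as:cvx} hold with $\varrho=\infty$, and let $\tL\ge36L$. If each $\eta_k$ in Algorithm~\ref{alg:rpg} is a global minimizer of $\ell_{x_k}$, then for all $k\ge1$,
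\[
F(x_k)-F(x_*)\le25\,\tL r^2\,k^{-1+6\sqrt{L/\tL}}.
\]
In particular, for $N\ge3$ the choice $\tL=36L(\ln N)^2$ gives $\Delta_N\le2500\,Lr^2(\ln N)^2/N$.
\end{theorem}

\begin{proof}
Put $a=\sqrt L\le1/6$ and $\theta=3a$, and consider one step from $x$ to $y$. For $z\in\M$, let $\tau=\dist(y,z)$. By \eqref{eq:min} and $\dist(x,z)\le s+\tau$,
\begin{equation}\label{eq:near}
F(y)-F(z)\le\tfrac12a^2s^2+s\tau+\tfrac12\tau^2.
\end{equation}
If $\tau\le as$, the right side is at most $\frac12a^2s^2+(1+a)s\tau$. If $\tau>as>0$, apply \eqref{eq:near} to the point $z'$ at distance $as$ from $y$ on a minimizing geodesic to $z$. Convexity gives
\[
F(y)-F(z)\le\frac{\tau}{as}\big(F(y)-F(z')\big)\le(1+a)s\tau.
\]
If $s=0$, the same conclusion follows by letting $z'$ tend to $y$. Hence
\[
Q=(1+a)^2s^2+2a^2s^2\le(1+\tfrac52a)s^2
\]
is a slope bound at $y$. Since $\delta\ge(1-a^2/2)s^2$ and $(2+3a)a^2\le a$, we have $(j+\theta)\delta\ge(j+\frac52a)s^2$ for $j=1,2$. Every step is therefore $\theta$-regular.

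Let $\alpha=1/A(t)=\theta/t+1/t^2$, so that $\alpha\le1/t\le1/2$. Then
\[
\ln\frac{A(t)+1}{A(t)-1}=\ln\frac{1+\alpha}{1-\alpha}\le2\alpha+\alpha^3\le\frac{2\theta}t+\frac2{t^2}+\frac1{t^3}.
\]
The sum of the right side over $2\le t\le k$ is at most $2\theta\ln k+3/2$. Moreover, $A(2)Q_1\le4s_0^2$, so \eqref{eq:V1} remains valid. Lemma~\ref{lem:pot} now gives
\[
2(k+1)\Delta_k\le V_k(k+1,x_*)\le11\exp(3/2)\,k^{2\theta}r^2\le50\,k^{6a}r^2.
\]
For the last assertion, note that $N^{1/\ln N}=\exp(1)$.
\end{proof}

\section{A Proximal Gradient Method Based on Parallel Translation}\label{sec:pt}

The obstruction in Proposition~\ref{prop:stall} is that $J_\eta$ is not an isometry. Algorithm~\ref{alg:pt} removes it by using $\mathcal T=\PT_\eta$ in \eqref{eq:opt}. A backward step of this form is used, together with an additional correction step, in Tseng-type methods on Hadamard manifolds \cite{KKCM}. The condition \eqref{eq:pt} agrees with the stationarity condition of RPG when $\M$ is flat or $g=0$.

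\begin{algorithm}[H]
\caption{RPG with Parallel Translation}\label{alg:pt}
\begin{algorithmic}[1]
\Require $x_0\in\Omega$; a constant $\tL\ge L$;
\For{$k=0,1,\dots$}
\State Choose $\eta_k\in\Sx_{x_k}$ such that
\begin{equation}\label{eq:pt}
0\in\grad f(x_k)+\tL\eta_k+\PT_{\eta_k}^{-1}\,\partial g(\Exp_{x_k}(\eta_k));
\end{equation}
\State $x_{k+1}=\Exp_{x_k}(\eta_k)$;
\EndFor
\end{algorithmic}
\end{algorithm}

We first check that the step exists.

\begin{lemma}\label{lem:exist}
If $x\in\Omega_1$ and $F(x)\le F(x_0)$, then \eqref{eq:opt} with $\mathcal T=\PT_\eta$ has a solution $\eta\in\Sx_x$.
\end{lemma}

\begin{proof}
Let $B\subset\Sx_x$ be the closed ball about $0$ with a radius $\tau\in(\sqrt{2\Delta_0},2\varrho/3)$. On $B$ define
\[
\Psi(\eta)=\grad f(x)+\eta+\PT_\eta^{-1}\partial g(\Exp_x(\eta)).
\]
This map is upper semicontinuous, and its values are nonempty convex compact subsets of some closed ball $B'$. Apply Kakutani's fixed point theorem on $B\times B'$ to
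\[
(\eta,\psi)\mapsto\Big(\arg\min_{\xi\in B}\ip\psi\xi\Big)\times\Psi(\eta).
\]
We obtain $\eta\in B$ and $\psi\in\Psi(\eta)$ such that $\eta$ minimizes $\ip\psi\cdot$ on $B$. Suppose that $\psi\ne0$. Then $\|\eta\|=\tau$ and $\ip\psi\eta<0$. However, \eqref{eq:sub} gives
\[
\ip\psi\eta\ge\ip{\grad f(x)}\eta+\tau^2+g(y)-g(x)=\tau^2-\varphi(\eta)-\delta\ge\tau^2/2-\Delta_0>0.
\]
Hence $\psi=0$.
\end{proof}

We also need a Riemannian form of the Baillon--Haddad inequality (compare \cite{AM}). For completeness, Appendix~\ref{app:coco} proves it under our hypotheses.

\begin{lemma}\label{lem:coco}
For $x\in\Omega$ and $\eta\in\Sx_x$, the vector $q=\PT_\eta^{-1}\grad f(\Exp_x(\eta))-\grad f(x)$ satisfies $\|q\|^2\le L\ip q\eta$.
\end{lemma}

With these two lemmas, geodesic convexity is enough for all step sizes up to $1/L$.

\begin{theorem}\label{thm:pt}
Let Assumptions~\ref{as:cvx} and~\ref{as:rad} hold. Then Algorithm~\ref{alg:pt} is well defined, and for every choice of its steps and all $k\ge1$,
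\[
F(x_k)-F(x_*)\le\frac{2\tL r^2+8\Delta_0}{k+1},\qquad
\dist(0,\partial F(x_k))\le\frac{\tL D}{k+1},\qquad
\dist(x_k,x_*)\le D.
\]
Moreover, $x_k$ converges to a minimizer, and both $F(x_k)-F(x_*)$ and $\dist(0,\partial F(x_k))$ are $o(1/k)$.
\end{theorem}

\begin{proof}
Suppose that $x_0,\dots,x_k\in\Omega_1$. Step $k$ exists by Lemmas~\ref{lem:descent}(i) and~\ref{lem:exist}. Let $\zeta\in\partial g(x_{k+1})$ realize \eqref{eq:pt}, and put
\[
v_{k+1}=\grad f(x_{k+1})+\zeta\in\partial F(x_{k+1}),\qquad Q_{k+1}=\|v_{k+1}\|^2.
\]
Then $Q_{k+1}$ is a slope bound at $x_{k+1}$, and $\PT_{\eta_k}^{-1}v_{k+1}=q-\eta_k$ with $q$ as in Lemma~\ref{lem:coco}. The convex function $t\mapsto\varphi(t\eta_k)$ vanishes at $0$ and has derivative $\ip q{\eta_k}$ at $1$, so $\varphi(\eta_k)\le\ip q{\eta_k}$. Lemma~\ref{lem:coco} and \eqref{eq:descent} give
\[
Q_{k+1}=s_k^2-2\ip q{\eta_k}+\|q\|^2\le s_k^2-\ip q{\eta_k}\le s_k^2-\varphi(\eta_k)\le\delta_k.
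\]
If $k\ge1$, then $v_k-\grad f(x_k)\in\partial g(x_k)$. By \eqref{eq:sub} and \eqref{eq:gdec},
\[
\ip{v_k}{\eta_k}\le\ip{\grad f(x_k)}{\eta_k}+g(x_{k+1})-g(x_k)\le-s_k^2,
\]
so $s_k^2\le Q_k$. Thus step $k$ is $0$-regular, and Proposition~\ref{prop:rate} gives all the assertions.
\end{proof}

For $g=0$, Algorithms~\ref{alg:rpg} and~\ref{alg:pt} both reduce to gradient descent. Each step then costs one gradient and one exponential mapping, and requires no knowledge of $r$ or of the curvature.

\begin{corollary}\label{cor:gd}
Let $\M$ be any complete Riemannian manifold, and let $x_*$ minimize $f$. Suppose that $f$ is geodesically convex and $L$-smooth in $\mathbb B(x_*,\varrho)$ for some $\varrho>15r$. Then the iterates $x_{k+1}=\Exp_{x_k}(-\grad f(x_k)/L)$ converge to a minimizer, and for all $k\ge1$,
\[
f(x_k)-f(x_*)\le\frac{6Lr^2}{k+1},\qquad\|\grad f(x_k)\|\le\frac{5Lr}{k+1},\qquad\dist(x_k,x_*)\le5r.
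\]
\end{corollary}

\begin{proof}
Take $g=0$ and $\tL=L$. Smoothness at $x_*$ gives $\Delta_0\le Lr^2/2$. Hence $D^2\le24r^2$, and Assumption~\ref{as:rad} holds. The only solution of \eqref{eq:pt} is $\eta_k=-\grad f(x_k)/L$, so the result follows from Theorem~\ref{thm:pt}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:con}

We have shown that the $O(1/k)$ rate of Riemannian proximal gradient methods holds with absolute constants on every complete manifold. RPG has this rate under retraction convexity. Its variant with parallel translation, and in particular gradient descent, has it under geodesic convexity.

Several questions remain. We do not know whether Theorem~\ref{thm:rc}(i) extends to $L\le\tL<3L$ on general manifolds, or whether the loss in the exponent of Theorem~\ref{thm:exact} is necessary. The numerical constants have not been optimized. Finally, for $g\ne0$ our results count outer iterations only, and it would be useful to have efficient solvers for \eqref{eq:pt} together with an analysis of inexact steps.

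\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2nd edition, 2008.
\bibitem{AM} A. Ansari-\"Onnestam and Y. Malitsky. Adaptive gradient descent on Riemannian manifolds with nonnegative curvature. arXiv:2504.16724.
\bibitem{AC} J.-P. Aubin and A. Cellina. \emph{Differential Inclusions}. Springer, 1984.
\bibitem{Bacak} M. Ba\v c\'ak. The proximal point algorithm in metric spaces. \emph{Israel J. Math.}, 194, 2013.
\bibitem{BT} A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.}, 2, 2009.
\bibitem{BFM} G. C. Bento, O. P. Ferreira, and J. G. Melo. Iteration-complexity of gradient, subgradient and proximal point methods on Riemannian manifolds. \emph{J. Optim. Theory Appl.}, 173, 2017.
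\bibitem{BJJP} R. Bergmann, H. Jasa, P. John, and M. Pfeffer. The intrinsic Riemannian proximal gradient method for convex optimization. arXiv:2507.16055.
\bibitem{CMSZ} S. Chen, S. Ma, A. M.-C. So, and T. Zhang. Proximal gradient method for nonsmooth optimization over the Stiefel manifold. \emph{SIAM J. Optim.}, 30, 2020.
\bibitem{Clarke} F. H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{CB} C. Criscitiello and N. Boumal. Negative curvature obstructs acceleration for strongly geodesically convex optimization, even with exact first-order oracles. In \emph{COLT}, 2022.
\bibitem{dC} M. P. do Carmo. \emph{Riemannian Geometry}. Birkh\"auser, 1992.
\bibitem{FJHYX} S. Feng, Y. Jiang, W. Huang, S. Ying, and B. Xia. A FISTA-type Riemannian accelerated proximal gradient method. arXiv:2509.21897.
\bibitem{FLP} O. P. Ferreira, M. S. Louzeiro, and L. F. Prudente. Gradient method for optimization on Riemannian manifolds with lower bounded curvature. \emph{SIAM J. Optim.}, 29, 2019.
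\bibitem{HP} S. Hosseini and M. R. Pouryayevali. Generalized gradients and characterization of epi-Lipschitz sets in Riemannian manifolds. \emph{Nonlinear Anal.}, 74, 2011.
\bibitem{HW} W. Huang and K. Wei. Riemannian proximal gradient methods (extended version). arXiv:1909.06065.
\bibitem{KKCM} K. Khammahawong, P. Kumam, P. Chaipunya, and J. Mart\'inez-Moreno. Tseng's methods for inclusion problems on Hadamard manifolds. \emph{Optimization}, 71, 2022.
\bibitem{MP} D. Mart\'inez-Rubio and S. Pokutta. Accelerated Riemannian optimization: handling constraints with a prox to bound geometric penalties. In \emph{COLT}, 2023.
\bibitem{MRP} D. Mart\'inez-Rubio, C. Roux, and S. Pokutta. Convergence and trade-offs in Riemannian gradient descent and Riemannian proximal point. In \emph{ICML}, 2024. arXiv:2403.10429.
\bibitem{MS} M. Muratori and G. Savar\'e. Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties. \emph{J. Funct. Anal.}, 278, 2020.
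\bibitem{SJSW} Y. Shu, J. Jiang, L. Shi, and T. Wang. Revisit first-order methods for geodesically convex optimization. arXiv:2504.06814.
\bibitem{TB} A. Taylor and F. Bach. Stochastic first-order methods: non-asymptotic and computer-aided analyses via potential functions. In \emph{COLT}, 2019.
\bibitem{ZS} H. Zhang and S. Sra. First-order methods for geodesically convex optimization. In \emph{COLT}, 2016.
\bibitem{Zhou} D. Zhou. Region-preserving accelerated gradient methods for geodesically convex optimization. arXiv:2610.41331.
\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:stall}}\label{app:stall}

\begin{proof}
On $\mathbb R^2$ with coordinates $(u,v)$, let
\[
f=\tfrac12\big(u^2+(v-2)^2\big),\qquad g=\tfrac12\big(u^2+(v+1)^2\big).
\]
Then $x_*=(0,1/2)$ and $F-F(x_*)=u^2+(v-1/2)^2$. Put $u_k=\big((\tL-1)/(\tL+1)\big)^k$ and $x_k=(u_k,0)$ for $0\le k\le N$, so that $\Delta_0=5/4$ and $\Delta_N\ge1/4$.

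Fix a smooth compactly supported function $\chi\ge0$ with $\chi(t)=t^2/2$ near $0$. For $\epsilon>0$ and a smooth compactly supported function $\kappa\ge0$, consider the complete metric
\[
\big(1+\epsilon^2\kappa(u)\chi(v/\epsilon)\big)^2du^2+dv^2.
\]
The line $u\mapsto(u,0)$ is a unit speed geodesic. Along it, $\partial_v$ is a parallel unit field and the curvature is $-\kappa(u)$, for every $\epsilon$. The path from $x_0$ to $x_*$ along the coordinate axes shows that $r\le3/2$.

Let $\eta_k=(u_{k+1}-u_k)\partial_u$ and $s_k=u_k-u_{k+1}$. Then $\Exp_{x_k}(\eta_k)=x_{k+1}$, $J_{\eta_k}\partial_u=\partial_u$ and $J_{\eta_k}\partial_v=c_k\partial_v$. Here $c_k=j(s_k)/s_k$, where $j$ solves the Jacobi equation
\[
j''(t)=\kappa(u_k-t)j(t),\qquad j(0)=0,\quad j'(0)=1.
\]
On each interval $(u_{k+1},u_k)$ with $k<N$, let $\kappa$ be a multiple of a nonnegative bump function supported in that interval. As the multiple grows from $0$ to $\infty$, the number $c_k$ varies continuously from $1$ to $\infty$. We choose it so that $c_k=2$. Then
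\[
\nabla\ell_{x_k}(\eta_k)=\big(u_k+\tL(u_{k+1}-u_k)+u_{k+1}\big)\partial_u+(-2+c_k)\partial_v=0.
\]
The restriction of $\ell_{x_k}$ to $\mathbb R\partial_u$ is a convex quadratic, so $\ell_{x_k}(\eta_k)\le\ell_{x_k}(0)$. Hence $x_0,\dots,x_N$ are valid iterates of Algorithm~\ref{alg:rpg}.

Finally, keep $\kappa$ fixed and let $\epsilon\to0$. The metric tends to the Euclidean metric in $C^1$ and equals it outside a fixed compact set. The Riemannian Hessians of $f$ and $g$ therefore tend uniformly to the identity. For small $\epsilon$ their eigenvalues lie in $[1/2,2]$, and Assumption~\ref{as:cvx} holds with $L=2$.
\end{proof}

\section{Proof of Lemma~\ref{lem:coco}}\label{app:coco}

\begin{proof}
We may assume $\eta\ne0$. Divide the geodesic $t\mapsto\Exp_x(t\eta)$ into $n$ pieces of length $h=\|\eta\|/n$, with $n$ large. All error terms below are uniform on a compact neighborhood of the geodesic in $\Omega$.

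Consider one piece, from $a$ to $b=\Exp_a(\nu)$, and put
\[
\hat q=\PT_\nu^{-1}\grad f(b)-\grad f(a),\qquad\varphi_a=f(b)-f(a)-\ip{\grad f(a)}\nu\ge0.
\]
Let $z=\Exp_a(\xi)$ with $\|\xi\|\le3h$. In normal coordinates at $a$, the Christoffel symbols are $O(h)$ within distance $O(h)$ of $a$. Hence $\PT_\nu=I+O(h^2)$, and the short geodesic from $b$ to $z$ has coordinate acceleration $O(h^3)$. It follows that
\[
\PT_\nu^{-1}\Exp_b^{-1}(z)=\xi-\nu+O(h^3).
\]
Bounding $f(z)$ from below by convexity at $b$, and from above by smoothness at $a$, we get
\[
\varphi_a+\ip{\hat q}{\xi-\nu}\le\tfrac L2\|\xi\|^2+O(h^3).
\]
If $\hat q\ne0$, the choice $\xi=2h\hat q/\|\hat q\|$ shows that $\|\hat q\|\le3Lh$ for large $n$. We may thus take $\xi=\hat q/L$, which gives
\[
\varphi_a+\frac{\|\hat q\|^2}{2L}\le\ip{\hat q}\nu+O(h^3).
\]
Exchanging $a$ and $b$ gives the same inequality with $\ip{\hat q}\nu-\varphi_a$ in place of $\varphi_a$. Adding the two inequalities yields $\|\hat q\|^2\le L\ip{\hat q}\nu+O(h^3)$.

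Translate the vectors $\hat q$ of the $n$ pieces back to $x$ along the geodesic, and call them $q_1,\dots,q_n$. Their sum is $q$, and each $\nu$ is translated to $\eta/n$. Therefore
\[
\|q\|^2\le n\sum_{i=1}^n\|q_i\|^2\le n\sum_{i=1}^n\Big(\frac Ln\ip{q_i}\eta+O(n^{-3})\Big)=L\ip q\eta+O(1/n).
\]
Letting $n\to\infty$ proves the lemma.
\end{proof}

\end{document}
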